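\documentclass[aps,prl,twocolumn]{revtex4}

\usepackage{times}
\usepackage{amsmath}

\newcommand{\nn}{\nonumber \\}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\real}{\mathrm{Re}\,}
\newcommand{\imag}{\mathrm{Im}\,}
\newcommand{\gev}{\,\mbox{GeV}}
\newcommand{\mum}{\,\mu\mbox{m}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\BDTN}{B \to D \tau \nu_{\tau}}
\newcommand{\BDLN}{B \to D \ell \nu_\ell}

\begin{document}
\title{\boldmath The charged--Higgs phase from two skew trajectories in
$B\to D\tau\nu_\tau$ \unboldmath}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In $\BDTN$ followed by $\tau\to\pi\nu$ or $\tau\to\ell\nu\bar\nu$, the
visible momenta cannot distinguish the charged--Higgs coupling $g_S$ from
its complex conjugate. We remove this ambiguity by means of the $\tau$
lifetime. The flight path of the $D$ and the track of the $\tau$ daughter
are skew lines, whose handedness measures CP violation. We derive the mean
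handedness in closed form, for any $B$ boost and any unbiased resolution,
and find it proportional to $\imag g_S$. The observable involves neither
the $B$ momentum nor the $B$ or $\tau$ decay vertex. If the $B$ momentum is
also measured, a non--real $g_S$ can be determined without form--factor
input.
\end{abstract}

\maketitle

\section{Introduction}
Measurements of $R(D)={\cal B}(\BDTN)/{\cal B}(\BDLN)$, $\ell=e,\mu$, lie
above the Standard Model (SM) prediction; the 2024 average is
$0.342\pm0.026$, compared with $0.298\pm0.004$ \cite{fit}. A charged Higgs
boson enters this decay through one complex coupling $g_S$. Nierste, Trine
and Westhoff \cite{ntw} calculated the distribution of the $D$ and $\pi^-$
momenta in $\bar B\to D\bar\nu_\tau\tau^-[\to\pi^-\nu_\tau]$. It depends on
$\real g_S$ and $|g_S|^2$ and thus determines $g_S$ up to complex
conjugation. Their approach has since been extended to general operators
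and to other $\tau$ decays \cite{vis,asadi,penalva}. Seven of the nine
$\tau$ spin and angular asymmetries can be recovered from the momenta of
the $D$ and of one $\tau$ daughter. The two CP--odd ones cannot
\cite{asadi,penalva}.

The missing quantity is the $\tau$ polarization normal to the decay plane,
a well--known probe of CP violation \cite{todd,ikt} whose definition
involves the unmeasured $\tau$ momentum. Hagiwara, Nojiri and Sakaki
\cite{hns} gained access to it with $\tau$ decays into two or three pions.
Their asymmetries are defined in the $\tau\nu$ rest frame and therefore
require the $B$ momentum. Other proposals use the decay products of a $D^*$
or $D^{**}$ \cite{dstar}. To our knowledge, no measurable CP--odd
observable has been given for $\BDTN$ with $\tau\to\pi\nu$ or
$\tau\to\ell\nu\bar\nu$, which make up 46\% of all $\tau$ decays.

In this Letter we construct one. Let $d=\pi,\ell$ be the charged $\tau$
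daughter, and let $\vec x_D$ and $\vec x_d$ be arbitrary points on the $D$
and $d$ trajectories, extrapolated as straight lines into the vertex
region. In the laboratory frame we define
\begin{equation}
\Lambda=(\vec x_d-\vec x_D)\cdot(\vec p_D\times\vec p_d)\,.
\label{lam}
\end{equation}
The ratio $\Delta=\Lambda/|\vec p_D\times\vec p_d|$ is the signed distance
between the two lines. $\Lambda$ has the following properties:

\vspace{1mm}
i) Its mean is proportional to $\imag g_S$, with a coefficient of known
sign, Eq.~(\ref{main}). This removes the two--fold ambiguity of
Ref.~\cite{ntw}, in the same decay chain and in the leptonic ones.

\vspace{1mm}
ii) It is built from two trajectories only. No vertex, rest frame or
neutral pion has to be reconstructed, so that it is defined at hadron
colliders as well as at $B$ factories.

\vspace{1mm}
iii) Near the real axis, $N$ events determine $\imag g_S$ with an error
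proportional to $N^{-1/2}$. The momentum distributions measure
$(\imag g_S)^2$, and their bound on $|\imag g_S|$ falls only like
$N^{-1/4}$.

\vspace{1mm}
iv) It is bilinear in the two trajectories. An unbiased resolution does not
shift its mean, even if it is much larger than the $\tau$ decay length.
Feed--down from $D^*$ decays can be calculated exactly.

\vspace{1mm}
The use of the signed distance between two tracks goes back to K\"uhn
\cite{kuhn}, who resolved the ambiguity of the $\tau$ direction in
$e^+e^-\to\tau^+\tau^-$ with it. Impact parameters also serve as CP
analyzers in Higgs decays to $\tau$ pairs \cite{higgs}. What is new here is
the application to a semitauonic decay, in which the event is not
reconstructed, and the exact relation between $\av\Lambda$ and $g_S$.

\boldmath
\section{$B\to D$ Form Factors and $\tau$ Polarization}
\unboldmath
The material of this section is standard \cite{ikt,sttw}. We include its
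derivation because the sign of our result depends on it. We work to lowest
order in the electroweak interactions, with SM $\tau$ decays and massless
neutrinos, and set $m_d=0$. With $m\equiv m_\tau$, the couplings are
normalized as in Ref.~\cite{ntw}:
\begin{equation}
\begin{split}
H_{\rm eff}&=\frac{G_F}{\sqrt2}V_{cb}\Big\{
[\bar c\gamma^\mu(1-\gamma_5)b][\bar\tau\gamma_\mu(1-\gamma_5)\nu_\tau]\\
&-\frac{\ov m_b m}{m_B^2}[\bar c(g_S+g_P\gamma_5)b]
[\bar\tau(1-\gamma_5)\nu_\tau]\Big\}+\mbox{h.c.}
\end{split}
\label{heff}
\end{equation}
The coefficient used in global fits \cite{fit} is
$C_S=C_{S_L}+C_{S_R}=-\ov m_b m\,g_S/m_B^2\simeq-0.27\,g_S$. For
$q=p_B-p_D$ the hadronic matrix elements are
\begin{align}
\av{D|\bar c\gamma^\mu b|\bar B}&=F_V(p_B+p_D)^\mu\nn
&\quad+(F_S-F_V)\frac{m_B^2-m_D^2}{q^2}\,q^\mu,\nn
\av{D|\bar cb|\bar B}&=\frac{m_B^2-m_D^2}{\ov m_b-\ov m_c}\,F_S\,,
\end{align}
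where $F_V$ and $F_S$ are real and positive in the physical region. We
denote the $D$ momentum in the $B$ rest frame by $p$ and abbreviate
\begin{align}
\delta&=\frac{m^2}{q^2}\,,&
x&=\frac{q^2}{m_B^2(1-\ov m_c/\ov m_b)}\,,\nn
\eta&=1-x\,g_S\,,&
h&=\frac{m_B^2-m_D^2}{2m_B}\,\frac{F_S}{F_V}\,.
\end{align}

In the $\tau\nu$ rest frame the $D$ has momentum $k=m_Bp/\sqrt{q^2}$, whose
direction we call $\hat z$. The $\tau$ has energy
$E_*=\sqrt{q^2}(1+\delta)/2$ and momentum $p_*=\sqrt{q^2}(1-\delta)/2$. We
choose a right--handed basis with $\vec e_3$ along $\vec p_\tau$ and
$\hat z=\cos\theta\,\vec e_3+\sin\theta\,\vec e_1$, $0\le\theta\le\pi$, so
that $\vec e_2$ points along $\vec p_\tau\times\vec p_D$. The Dirac
equation turns the scalar term into a rescaling of $F_S$ by $\eta$. The
amplitude is then
${\cal M}=G_FV_{cb}H_\mu\,\bar u_\tau\gamma^\mu(1-\gamma_5)v_\nu/\sqrt2$
with
\begin{equation}
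H^0=\frac{2m_BF_V}{\sqrt{q^2}}\,h\,\eta\,,\qquad
\vec H=\frac{2m_BF_V}{\sqrt{q^2}}\,p\,\hat z\,.
\end{equation}
Let $\chi_\pm$ be the eigenspinors of $\sigma_3=\vec\sigma\cdot\vec e_3$.
In the Weyl basis the antineutrino spinor is $\sqrt{2p_*}\,\chi_+$, and the
amplitudes for the two $\tau$ helicities are
\begin{align}
{\cal M}_\pm&=2G_FV_{cb}\sqrt{p_*}\,\chi_\pm^\dagger
\sqrt{E_*-p_*\sigma_3}\,(H^0+\vec H\cdot\vec\sigma)\chi_+\nn
&=2\sqrt2\,G_FV_{cb}\,m_BF_V\sqrt{1-\delta}\;a_\pm\,,\nn
a_+&=\sqrt\delta\,(h\eta+p\cos\theta)\,,\qquad a_-=p\sin\theta\,.
\label{amp}
\end{align}
Multiplying by the phase space factor $p(1-\delta)/(256\pi^3m_B^2)$ gives
\begin{align}
\frac{d\Gamma}{dq^2\,d\cos\theta}&={\cal N}S\,,\qquad
S=|a_+|^2+a_-^2\,,\nn
{\cal N}&=\frac{G_F^2|V_{cb}|^2}{32\pi^3}\,F_V^2\,p\,(1-\delta)^2.
\label{rate}
\end{align}
For light leptons this reduces to
$d\Gamma_\ell/dq^2=G_F^2|V_{cb}|^2F_V^2p^3/(24\pi^3)$. The $\tau$
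polarization $\vec P$ obeys $SP_3=|a_+|^2-a_-^2$ and
$S(P_1+iP_2)=2a_+^*a_-$. In particular,
\begin{equation}
SP_2=2\sqrt\delta\,h\,p\,x\sin\theta\;\imag g_S\,,
\label{p2}
\end{equation}
while $S$, $SP_1$ and $SP_3$ depend only on $\real g_S$ and $|g_S|^2$.

In the $\tau^-$ rest frame, a pion with direction $\hat n$ is distributed
as $(1+\vec P\cdot\hat n)/4\pi$. A lepton of energy $sm/2$ is distributed
as $2s^2[3-2s+(1-2s)\vec P\cdot\hat n]/4\pi$ \cite{tsai}. In terms of the
polarization four--vector $P^\mu$, the first two moments are
\begin{align}
\av{p_d^\mu}&=\epsilon_d\,p_\tau^\mu+\kappa_d\,mP^\mu,\label{mom1}\\
\av{p_d^\mu p_d^\nu}&=\frac{\lambda_d}{3}(4p_\tau^\mu p_\tau^\nu-m^2g^{\mu\nu})
+\lambda'_d\,m\,(p_\tau^\mu P^\nu+P^\mu p_\tau^\nu)\,,\nonumber
\end{align}
with
\begin{equation}
(\epsilon_d,\kappa_d,\lambda_d,\lambda'_d)=
\begin{cases}
(\frac12,\frac16,\frac14,\frac1{12})\,,&d=\pi\,,\\[1mm]
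(\frac7{20},-\frac1{20},\frac2{15},-\frac1{45})\,,&d=\ell\,.
\end{cases}
\end{equation}
By rotational invariance, the first line of Eq.~(\ref{mom1}) holds for a
track from any $\tau$ decay mode, with its own constants.

Our formulae are valid for arbitrary form factors. For numerical
illustrations we take the shape of Ref.~\cite{cln},
$F_V\propto1-8\rho^2z+(51\rho^2-10)z^2-(252\rho^2-84)z^3$, where
$z=(\sqrt{w+1}-\sqrt2)/(\sqrt{w+1}+\sqrt2)$, $w=\sqrt{1+p^2/m_D^2}$ and
$\rho^2=1.13$ \cite{hflav}, and the heavy--quark relation
$F_S/F_V=1-q^2/(m_B+m_D)^2$. Writing
$\ov f=\frac12\int d\cos\theta\,f$, we evaluate integrals as
\begin{equation}
\frac1{\Gamma_{\rm SM}}\int d\Gamma\,f\simeq\sum_{i=1}^5\omega_i\,
\ov{Sf}\,\big|_{p=p_i}
\label{quad}
\end{equation}
with the entries of Tab.~\ref{nodes}, so that all numbers can be checked by
hand. In the SM this gives $R(D)=0.30$, a forward--backward asymmetry of
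$0.36$, $\av{P_1}=0.84$ and $\av{P_3}=0.33$, in agreement with
Refs.~\cite{fit,asadi} up to sign conventions.

\begin{table}[t!]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$p$ & $q^2$ & $\delta$ & $x$ & $h$ & $\omega$\\
\hline
0.2844 & 11.421 & 0.2765 & 0.5252 & 1.793 & 0.02865\\
0.8279 & 9.797 & 0.3223 & 0.4505 & 1.867 & 0.14995\\
1.2978 & 7.353 & 0.4294 & 0.3382 & 1.977 & 0.14809\\
1.6524 & 5.035 & 0.6271 & 0.2316 & 2.082 & 0.05086\\
1.8604 & 3.532 & 0.8941 & 0.1624 & 2.150 & 0.00190\\
\hline
\end{tabular}
\end{center}
\vspace{-0.4cm}
\caption{Nodes and weights for Eq.~(\ref{quad}), in GeV units. The $p_i$
are the positive nodes of the ten--point Gauss rule on $|p|\le1.910$. The
$\omega_i$ are the Gauss weights times ${\cal N}|dq^2/dp|$, normalized to
$\sum\omega_i\ov S=1$ in the SM. Inputs: $m_B=5.280$, $m_D=1.867$,
$m=1.777$, $\ov m_c/\ov m_b=0.22$.}
\label{nodes}
\end{table}

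\section{Charged--Higgs Effects}
$\Lambda$ does not change when $\vec x_D$ or $\vec x_d$ slides along its
line. We may thus place $\vec x_D$ at the $B$ decay vertex and $\vec x_d$
at the $\tau$ decay vertex, although neither is measured. If the $\tau$
lives for a proper time $t$, then $\vec x_d-\vec x_D=t\,\vec p_\tau/m$ and
\begin{equation}
\Lambda=\frac tm\,\vec p_\tau\cdot(\vec p_D\times\vec p_d)
=\frac tm\,[n,p_\tau,p_D,p_d]\,.
\label{det}
\end{equation}
Here $n$ is the four--velocity of the laboratory, and the bracket is the
determinant of four contravariant vectors. The time $t$ is independent of
the momenta, with $\av t=\tau_\tau=87.0\mum$ and $\av{t^2}=2\tau_\tau^2$.

Define a four--vector $W$ by $W\cdot n=[n,p_\tau,p_D,p_d]$ for all $n$, and
let $(T,\vec V)$ be its components in the $B$ rest frame. If the $B$ has
velocity $\vec\beta$ and Lorentz factor $\gamma$ in the laboratory, then
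$n=\gamma(1,-\vec\beta)$ in this frame, and
\begin{equation}
\Lambda=\frac{t\,\gamma}{m}\,(T+\vec\beta\cdot\vec V)\,.
\label{boost}
\end{equation}
Since $p_B=q+p_D$, we have $m_BT=[q,p_\tau,p_D,p_d]$. Evaluating this in
the $\tau\nu$ frame gives
\begin{equation}
T=A\;\vec p_d\cdot\vec e_2\,,\qquad A=p\,p_*\sin\theta\,.
\label{tdef}
\end{equation}
The component $\vec p_d\cdot\vec e_2$ is the same in the $\tau$ rest frame.

Eqs.~(\ref{p2}) and (\ref{tdef}) explain the ambiguity of the momentum
distributions. The only term in the rate which is odd in $\imag g_S$ is
proportional to $T$. In the $B$ rest frame, reflect the event in the plane
spanned by $\vec p_D$ and $\vec p_d$. This leaves the measured momenta
unchanged and reverses $T$, so the term drops out when the neutrinos are
integrated over. The reflection also reverses $\Lambda$ in that frame,
which is why the trajectories retain the information.

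The $B$ meson has no spin. The orientation of its decay in its rest frame
is therefore uniformly distributed and independent of $\vec\beta$. Under
rotations of the decay $T$ is invariant, while $\vec V$ averages to zero.
For any weight $f$ which depends on Lorentz invariants only, we obtain
\begin{equation}
\av{f\Lambda}=\av\gamma\,\frac{\tau_\tau}{m}\,\av{fT}\,.
\label{iso}
\end{equation}
At fixed $q^2$ and $\theta$, Eq.~(\ref{mom1}) gives
$\av T=\kappa_dmAP_2$, so that
\begin{equation}
\av\Lambda=\av\gamma\,\tau_\tau\,\kappa_d\,\av{AP_2}\,.
\label{gen}
\end{equation}
We have not yet used the form of $H_{\rm eff}$. Hence $\Lambda$ measures
the normal $\tau$ polarization for any $b\to c\tau\nu$ interaction. From
Eq.~(\ref{p2}) and $\sqrt\delta\,p_*=m(1-\delta)/2$ we find
\begin{equation}
\ov{SAP_2}=\tfrac23\,m\,(1-\delta)\,h\,p^2x\;\imag g_S\,.
\label{sap}
\end{equation}
Using $\frac43p^2{\cal N}=(1-\delta)^2\,d\Gamma_\ell/dq^2$, we arrive at
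our main result,
\begin{equation}
\begin{split}
R(D)\,\av\Lambda&=\imag g_S\;\av\gamma\,\tau_\tau\,\kappa_d\,m\\
&\times\int_{m^2}^{(m_B-m_D)^2}\!\!dq^2\,(1-\delta)^3\,h\,x\,
\frac1{\Gamma_\ell}\frac{d\Gamma_\ell}{dq^2}\,.
\end{split}
\label{main}
\end{equation}
The right--hand side is exactly linear in $\imag g_S$ and independent of
$\real g_S$. Apart from the measured light--lepton spectrum, the only
hadronic input is $F_S/F_V$. The integrand is positive, so the sign of
$\imag g_S$ follows without numerical values for the form factors or the
boost. The mean for pions is $-10/3$ times that for leptons.

CP conjugation reverses all positions and momenta, and thereby $\Lambda$,
and replaces $g_S$ by $g_S^*$. Eq.~(\ref{main}) thus holds with the same
sign for $\tau^+$. Any CP--invariant source, such as electromagnetic
rescattering or a background with strong phases, contributes with opposite
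signs to the two charges. The average over both charges is therefore a true
measure of CP violation.

For $d=\pi$ we can also give the counterpart of the distribution of
Ref.~\cite{ntw}. Let $E_D$, $E_\pi$ and $\vartheta$ be the meson energies
and their opening angle in the $B$ rest frame, and let
$y=q\cdot p_\pi=E_\pi(m_B-E_D+p\cos\vartheta)$. In the $\tau\nu$ frame the
condition $p_\tau\cdot p_\pi=m^2/2$ confines $\vec p_\tau$ to a circle
around $\vec p_\pi$ of radius $K_\perp$, with
\begin{equation}
K_\perp^2=\frac{m^2(2y-m^2)(q^2-2y)}{4y^2}\,.
\end{equation}
If $\varphi$ is the azimuth on this circle, measured from the $D\pi$ plane,
then $T=K_\perp\,pE_\pi\sin\vartheta\sin\varphi$. The pion energy in this
frame, $y/\sqrt{q^2}$, is linear in $\hat n\cdot\vec e_3$ and covers an
interval of length $p_*$. Trading the $\tau$ direction for the pion
direction, and using the invariance of $d^3p_\pi/E_\pi$, we get
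\begin{equation}
dq^2\,d\cos\theta\,\frac{d\Omega_{\hat n}}{4\pi}
=\frac{2m_B\sqrt{q^2}E_\pi}{y\,p_*}\,
dE_D\,dE_\pi\,d\cos\vartheta\,\frac{d\varphi}{2\pi}\,.
\end{equation}
The part of the density which is odd in $\varphi$ is
\begin{equation}
{\cal N}SP_2\;\hat n\cdot\vec e_2=
\frac{4{\cal N}hx}{\sqrt{q^2}\,p_*}\;T\;\imag g_S\,.
\end{equation}
Multiplying by $T$, averaging over $\varphi$ and applying Eq.~(\ref{iso})
yields
\begin{align}
&\av\Lambda\,\frac{d\Gamma_\pi}{dE_D\,dE_\pi\,d\cos\vartheta}
=\imag g_S\,\av\gamma\,\tau_\tau\,{\cal B}_\pi\,
\frac{G_F^2|V_{cb}|^2m}{16\pi^3}\nn
&\qquad\times F_VF_S\,\frac{1-m_D^2/m_B^2}{1-\ov m_c/\ov m_b}\nn
&\qquad\times\frac{(2y-m^2)(q^2-2y)}{y^3}\,p^3E_\pi^3\sin^2\vartheta\,,
\label{diff}
\end{align}
where $\Gamma_\pi$ is the rate of the chain,
${\cal B}_\pi={\cal B}(\tau\to\pi\nu)$, and $\av\Lambda$ is the mean at
fixed $E_D$, $E_\pi$ and $\vartheta$. The physical range is
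$m^2\le2y\le q^2$. The mean handedness thus has the sign of $\imag g_S$ at
every interior point of phase space, and no cut on these variables can
cause a cancellation.

A $D$ sample also contains $\bar B\to D^*\tau^-\bar\nu_\tau$ events in
which $X=\pi,\gamma$ from $D^*\to DX$ is lost. The $D^*$ decays promptly,
so Eq.~(\ref{det}) still holds, and it is linear in $p_D$. For any $D^*$
spin state the decay distribution is even under inversion in the $D^*$ rest
frame. We may therefore replace $p_D$ by $\zeta p_{D^*}$, with
$\zeta=(m_{D^*}^2+m_D^2-m_X^2)/(2m_{D^*}^2)\simeq0.93$, and sum over the
$D^*$ helicities incoherently. For helicity $\pm1$ one has $H^0=0$, and
$\vec H\cdot\vec\sigma$ is a real matrix up to a phase, so $P_2=0$.
Helicity 0 has the structure of Eq.~(\ref{amp}), with $xg_S$ replaced by
$x'g_P$ and $x'=q^2/[m_B^2(1+\ov m_c/\ov m_b)]$. Hence
\begin{equation}
\begin{split}
\av\Lambda\frac{d\Gamma_{D^*}}{dq^2}&=\imag g_P\;\zeta\,\av\gamma\,
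\tau_\tau\,\kappa_d\,\frac{G_F^2|V_{cb}|^2m}{96\pi^3m_B^2}\\
&\times p^2q^2(1-\delta)^3\,x'\,H_0H_t\,.
\end{split}
\end{equation}
Here $p$ is the $D^*$ momentum, and $H_0$ and $H_t$ are the SM longitudinal
and timelike helicity amplitudes \cite{sttw}, with signs such that
$H_0=H_t$ at $q^2=0$.

Tensor interactions are included just as easily. A term
$C_T[\bar c\sigma^{\mu\nu}(1-\gamma_5)b]
[\bar\tau\sigma_{\mu\nu}(1-\gamma_5)\nu_\tau]$ in the braces of
Eq.~(\ref{heff}) adds $c_Tp\cos\theta/\sqrt\delta$ to $a_+$ and
$c_Tp\sin\theta$ to $a_-$, where $c_T=4C_TmF_T/[(m_B+m_D)F_V]$ and $F_T$ is
the tensor form factor \cite{sttw}. The $\cos\theta$ terms integrate to
zero in Eq.~(\ref{sap}). Eq.~(\ref{main}) then holds with $x\,\imag g_S$
replaced by $\imag[\eta^*(1+c_T)]$ under the integral.

To discuss detector effects, we write
\begin{equation}
\Lambda=-\vec p_D\cdot\vec L_d-\vec p_d\cdot\vec L_D\,,\qquad
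\vec L=\vec x\times\vec p\,.
\end{equation}
Suppose that the two trajectories are fitted independently, without a
common vertex constraint, and that each fit gives unbiased values of
$\vec p$ and $\vec L$. The expectation of each product then factorizes, and
the measured $\Lambda$ is unbiased for any size and shape of the errors.

An efficiency which depends on the orientation of the decay or on $t$
changes the coefficient in Eq.~(\ref{main}). As long as the efficiency and
the $B$ production are symmetric under a reflection, the parity--even part
of the rate still gives no contribution, and the expected sum of the
$\Lambda$ values remains proportional to $\imag g_S$. Chiral effects, such
as a twisted vertex detector, must be calibrated, as in other searches for
parity--odd terms \cite{dp}. The abundant $\BDLN$ decays provide a control
sample, because their true $\Lambda$ vanishes event by event.

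\boldmath
\section{Determination of $g_S$}
\unboldmath
Eqs.~(\ref{quad}) and (\ref{sap}) give
$\av{AP_2}\,\Gamma/\Gamma_{\rm SM}=0.214\gev^2\,\imag g_S$, and thus
\begin{equation}
\frac{\Gamma}{\Gamma_{\rm SM}}\,\frac{\av\Lambda}{\av\gamma}=\imag g_S\times
\begin{cases}
\phantom{-}3.1\mum\gev^2,&d=\pi\,,\\
-0.93\mum\gev^2,&d=\ell\,.
\end{cases}
\label{num}
\end{equation}

The statistical error follows from $\av{\Lambda^2}$. Evaluating $W^2$ in
the $\tau$ rest frame shows that
$\vec V^2-T^2=m^2|\vec p_D\times\vec p_d|^2_\tau$, where the subscript
indicates the frame. Let $K^2=(p_D\cdot p_\tau)^2-m^2m_D^2$. At fixed $q^2$
and $\theta$, Eq.~(\ref{mom1}) gives
$\av{T^2}=\lambda_dm^2A^2/3$ and
$\av{\vec V^2-T^2}=2\lambda_dm^2K^2/3$. We square Eq.~(\ref{boost}) and
average over $t$ and the orientation. With $u=\beta\gamma$ the result is
\begin{equation}
\av{\Lambda^2}=\tfrac23\lambda_d\,\tau_\tau^2
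\Big[\big(1+\tfrac43u^2\big)\av{A^2}+\tfrac23u^2\av{K^2}\Big].
\label{var}
\end{equation}
For a spectrum of boosts, $u^2$ is replaced by its mean. In the $\tau\nu$
frame the $D$ has energy $E'_D=\sqrt{k^2+m_D^2}$, and
$p_D\cdot p_\tau=E'_DE_*-kp_*\cos\theta$. The angular integrals needed are
\begin{align}
\ov S&=\delta h^2|\eta|^2+\tfrac13(2+\delta)p^2,\nn
\ov{S\cos\theta}&=\tfrac23\,\delta hp\,\real\eta\,,\nn
\ov{S\sin^2\theta}&=\tfrac23\delta h^2|\eta|^2+\tfrac2{15}(4+\delta)p^2.
\label{ang}
\end{align}
In the SM they lead to $\av{A^2}=0.535\gev^4$ and $\av{K^2}=25.1\gev^4$.
The error on $\imag g_S$ is $\sqrt{\av{\Lambda^2}/N}$ divided by the slope
of $\av\Lambda$ in Eq.~(\ref{num}). It is listed in Tab.~\ref{sens}.

A constant resolution $\sigma$ on the distance $\Delta$ increases this
error by the factor $\sqrt{1+\sigma^2/\Delta_0^2}$, where
$\Delta_0^2=\av{\Lambda^2}/\av{|\vec p_D\times\vec p_d|^2}$. The tensor
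$p_D^\mu p_d^\nu-p_d^\mu p_D^\nu$ transforms like a field strength, and
averaging its magnetic part over orientations gives
\begin{equation}
\begin{split}
\av{|\vec p_D\times\vec p_d|^2}&=\big(1+\tfrac43u^2\big)
\av{|\vec p_D\times\vec p_d|^2_B}\\
&\quad+\tfrac23u^2\av{(p_D\cdot p_d)^2}\,.
\end{split}
\end{equation}
By Eq.~(\ref{mom1}), the two averages on the right are $1.08$ and
$7.0\gev^4$ for pions, and $0.57$ and $7.0\gev^4$ for leptons. The
resulting $\Delta_0$ lies between $25$ and $60\mum$, which is comparable to
the resolution of present vertex detectors.

\begin{table}[t!]
\begin{center}
\begin{tabular}{|l|cc|cc|cc|}
\hline
 &\multicolumn{2}{c|}{$\sqrt N\,\sigma(\imag g_S)$}
 &\multicolumn{2}{c|}{$\sqrt N\,\sigma(\imag C_S)$}
 &\multicolumn{2}{c|}{$\Delta_0\,[\mu{\rm m}]$}\\
$B$ boost & $\pi$ & $\ell$ & $\pi$ & $\ell$ & $\pi$ & $\ell$\\
\hline
$u=0$    & 8.4 & 20  & 2.2 & 5.4 & 25 & 25\\
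$u=0.28$ & 15  & 37  & 4.1 & 9.9 & 39 & 36\\
$u\gg1$  & 48  & 117 & 13  & 31  & 60 & 47\\
\hline
\end{tabular}
\end{center}
\vspace{-0.4cm}
\caption{Statistical errors from the plain average of $\Lambda$ over $N$
signal events at $g_S=0$, for a fixed boost, full acceptance and perfect
resolution. The boost $u=0.28$ is that of Belle~II. A resolution
$\Delta_0$ increases the errors by $\sqrt2$.}
\label{sens}
\end{table}

For example, take $\sigma=30\mum$. Then 3000 pion events at Belle~II, the
benchmark of Ref.~\cite{asadi}, give $\sigma(\imag C_S)\simeq0.09$, and
$10^6$ muon events at a large boost give $0.04$. The multi--pion
asymmetries of Ref.~\cite{hns} are about $0.1$ at $\imag C_S\simeq0.5$,
which corresponds to $\sqrt N\sigma(\imag C_S)\simeq5$. At Belle~II the
single--pion mode thus reaches a similar precision per event, from an
independent sample and without use of the $B$ momentum.

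The same two trajectories determine $\real g_S$. In the $\tau\nu$ frame
$p_D\cdot p_d=E'_DE_d-k\,p_{dz}$. Eq.~(\ref{mom1}) gives
\begin{align}
\av{E_d}&=\epsilon_dE_*+\kappa_dp_*P_3\,,\nn
\av{p_{dz}}&=(\epsilon_dp_*+\kappa_dE_*P_3)\cos\theta
+\kappa_dmP_1\sin\theta\,,
\end{align}
and the angular averages are
\begin{align}
\ov{S\av{E_d}}&=\epsilon_dE_*\ov S
+\kappa_dp_*\big[\delta h^2|\eta|^2-\tfrac13(2-\delta)p^2\big],\nn
\ov{S\av{p_{dz}}}&=\tfrac23\,c_d\,\delta hp\,\real\eta\,,
\label{pz}
\end{align}
with $c_d=\epsilon_dp_*+\kappa_dE_*+2\kappa_d\sqrt{q^2}$. Numerically,
\begin{align}
\Gamma/\Gamma_{\rm SM}&=1-0.413\,\real g_S+0.0773\,|g_S|^2,\nn
\av{p_D\cdot p_\pi}\,\Gamma/\Gamma_{\rm SM}&=
2.285-1.061\,\real g_S+0.244\,|g_S|^2,\nn
\av{p_D\cdot p_\ell}\,\Gamma/\Gamma_{\rm SM}&=
2.230-0.813\,\real g_S+0.140\,|g_S|^2,
\end{align}
in GeV units. Eliminating $|g_S|^2$, we find
\begin{align}
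(3.16-\av{p_D\cdot p_\pi})\,\Gamma/\Gamma_{\rm SM}&=0.88-0.25\,\real g_S\,,\nn
(\av{p_D\cdot p_\ell}-1.82)\,\Gamma/\Gamma_{\rm SM}&=0.41-0.06\,\real g_S\,.
\label{re}
\end{align}
Eqs.~(\ref{num}) and (\ref{re}) are linear. In either channel the rate and
two averages thus fix $g_S$ with no discrete ambiguity.

If the $B$ momentum is measured, the form factors can be eliminated
altogether. Eqs.~(\ref{sap}) and (\ref{pz}) are the imaginary and real
parts of the same interference between an S and a P wave. The factors
$c_\pi=\sqrt{q^2}(4-\delta)/6$ and $c_\ell=\sqrt{q^2}(1-4\delta)/20$ do not
vanish, since $0.27<\delta\le1$. We can therefore assign to each event
\begin{equation}
U=\frac{p_{dz}}{c_d}\,,\qquad
Y=\frac{m\,\Lambda}{\gamma\,\tau_\tau\kappa_d\,(q^2-m^2)\,p}\,.
\end{equation}
For a positive weight $f(q^2)$, let $U_j=\int d\Gamma\,f x^jU$ and
$Y_j=\int d\Gamma\,fx^jY$. Eqs.~(\ref{gen}), (\ref{sap}) and (\ref{pz}),
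applied at fixed $q^2$, imply
\begin{align}
U_j&=\mu_j-\mu_{j+1}\,\real g_S\,,\qquad Y_j=\mu_{j+1}\,\imag g_S\,,\nn
\mu_j&=\tfrac43\int dq^2\,{\cal N}\,\delta\,h\,p\,f\,x^j.
\end{align}
The $\mu_j$ are moments of a positive density, so that
$\mu_2^2<\mu_1\mu_3$ by the Cauchy--Schwarz inequality. Hence
$Y_1U_2-Y_2U_1=(\mu_2^2-\mu_1\mu_3)\,\imag g_S$ is non--zero whenever $g_S$
is not real. Direct substitution then shows that
\begin{equation}
g_S=\frac{Y_0U_2-Y_1U_1+i\,(Y_1^2-Y_0Y_2)}{Y_1U_2-Y_2U_1}\,.
\label{free}
\end{equation}
The form factors, $V_{cb}$ and any efficiency which depends only on $q^2$
have canceled, and no binning is involved. The only hadronic input left is
the ratio $\ov m_c/\ov m_b$ in $x$. The restriction to non--real $g_S$ is
unavoidable, because a small real $g_S$ can be absorbed into an unknown
function $F_S(q^2)$. Eq.~(\ref{free}) relies on the variation of $x$ over
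the spectrum and needs more events than Eq.~(\ref{main}). Its role is to
check a signal independently of lattice QCD and of the heavy--quark
expansion.

\section{Conclusions}
The handedness $\Lambda$ of the $D$ trajectory and the $\tau$ daughter
track extends the analyses of visible momenta in $\BDTN$
\cite{ntw,vis,asadi,penalva,hns} in three ways:

\vspace{1mm}
i) It makes the normal $\tau$ polarization measurable with
$\tau\to\pi\nu$ and $\tau\to\ell\nu\bar\nu$, where all momentum
distributions are blind to it. The sign of the charged--Higgs phase is
thereby fixed, and the bound on a small $\imag g_S$ improves from
$N^{-1/4}$ to $N^{-1/2}$.

\vspace{1mm}
ii) Its mean and variance are known in closed form in every frame. Together
with the rate and the $Dd$ invariant mass, it determines the complex $g_S$
without the $B$ momentum of any event.

\vspace{1mm}
iii) Once the $B$ momentum is available, it determines a non--real $g_S$
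without form factors.

\vspace{1mm}
Our sensitivities are analytic estimates for signal events. They omit
acceptance losses, QED corrections to the slope and backgrounds, which add
to the variance even when they conserve CP. They also omit the gain from
optimized event weights. A realistic projection needs a detector study by
the experiments. Since $\Lambda$ is formed from trajectories which are
already measured in $R(D)$ analyses, such a study can start from existing
data.

\end{document}
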